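\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\actson}{\curvearrowright}

\begin{document}

\title[A short proof of local spectral gap]
{A short proof of local spectral gap for euclidean isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutonnet and Ioana showed that a countable dense subgroup of $\Isom(\R^d)$, $d\geq 3$, acts with local spectral gap on $\Isom(\R^d)$ and on $\R^d$ as soon as its rotation parts have spectral gap on $\SO(d)$. We give a short self-contained proof of this theorem. The second order analysis of random walk operators in the original proof is replaced by the choice of one isometry with a long translation part, and the passage from global to local estimates becomes a comparison of exponential and polynomial growth. The same proof applies to $\R^d\rtimes K$, for any closed connected subgroup $K<\SO(d)$ without non-zero fixed vectors.
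\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the theorem of Boutonnet and Ioana \cite{BI17} on local spectral gap in the group $\Isom(\R^d)=\R^d\rtimes\SO(d)$ of orientation-preserving euclidean isometries. We first recall the two properties which this theorem relates.

When a group $\Gamma$ acts on a space $X$, we let it act on functions by $g\cdot\varphi=\varphi\circ g^{-1}$. An action preserving a probability measure $\mu$ has {\it spectral gap} if, for some finite set $S\subset\Gamma$ and some $\kappa>0$,
\begin{equation}\tag{SG}
\Big\|\varphi-\int_X\varphi\dd\mu\Big\|_2\leq\kappa\max_{g\in S}\|g\cdot\varphi-\varphi\|_2,\quad\text{for all }\varphi\in L^2(X).
\end{equation}
Dense subgroups of $\SO(d)$, $d\geq3$, whose translation action has spectral gap were constructed by Margulis, Sullivan and Drinfeld \cite{Ma80,Su81,Dr84}. By work of Bourgain and Gamburd \cite{BG06} and of Benoist and de Saxc\'e \cite{BdS14}, every dense subgroup with algebraic entries is an example. For infinite measures, Boutonnet, Ioana and Salehi Golsefidy proposed the following substitute.

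\begin{definition*}[\cite{BISG15}]
Let $\Gamma\actson(X,\mu)$ be a measure preserving action, and let $B\subset X$ have finite positive measure. Write $\|\varphi\|_{2,B}=\|1_B\varphi\|_2$. The action has {\it local spectral gap} with respect to $B$ if, for some finite set $F\subset\Gamma$ and some $\kappa>0$,
\begin{equation}\tag{LSG}
\|\varphi\|_{2,B}\leq\kappa\max_{g\in F}\|g\cdot\varphi-\varphi\|_{2,B}
\end{equation}
holds whenever $\varphi\in L^2(X)$ and $\int_B\varphi\dd\mu=0$.
\end{definition*}

They established this property for dense subgroups with algebraic entries in connected simple Lie groups. The euclidean case is the theorem that we reprove. Here $\theta(g)\in\SO(d)$ stands for the rotation part of an isometry $g$.

\begin{main}[{\cite[Theorem A]{BI17}}]\label{A}
Let $d\geq3$ and let $\Gamma$ be a countable dense subgroup of $G=\Isom(\R^d)$ such that $\theta(\Gamma)$ acts on $\SO(d)$ by left translations with spectral gap.

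Then the left translation action $\Gamma\actson G$ and the isometric action $\Gamma\actson\R^d$ both have local spectral gap with respect to every bounded measurable set with non-empty interior.
\end{main}

We refer to \cite[Corollary C]{BI17} for the consequences concerning strong ergodicity, invariant means, orbit equivalence and equidecompositions. For the action of the full isometry group on $\R^d$, a different proof is due to Grabowski, M\'ath\'e and Pikhurko \cite{GMP16}. Related general results are the strong ergodicity criterion for abelian skew products in \cite{HMV17}, and the theorem of \cite{Mar17} that a strongly ergodic measure preserving action has local spectral gap with respect to some set.

Let us compare our argument with that of \cite{BI17}. Both begin by decomposing $L^2(G)$ into representations $\pi_x$ on $L^2(\SO(d))$, indexed by frequencies $x\in\R^d$. Boutonnet and Ioana then prove the bound $\|\pi_x(\mu)\|\leq1-c\min(|x|^2,1)$ for suitable probability measures $\mu$ on $G$. To do so they truncate $\mu$, center it, pass to a convolution power and expand to second order at $x=0$, using several lemmas of Lindenstrauss and Varj\'u \cite{LV14}. From this bound they derive Theorem \ref{B} below. Finally, Theorem \ref{A} is deduced from Theorem \ref{B} by showing that the mass of an almost invariant sequence equidistributes in $G$, and multiplying the sequence by a F\o lner function.

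Our proof of Theorem \ref{A} needs neither the quadratic bound, nor Theorem \ref{B}, nor equidistribution. It rests on three observations.

\begin{enumerate}
\item No gap is needed near $x=0$. It is enough that almost invariant vectors of $\pi_x$ be close to constants, and this is immediate from (SG).
\item We are free to enlarge the finite subset of $\Gamma$. An isometry whose translation part has length $1/r$ moves the constants by a definite amount in $\pi_x$ when $|x|=r$. For small $r$, this gives a gap on the sphere $|x|=r$ by the triangle inequality.
\item Once the gap is extended to $|x|\geq r$, it forces the mass that a sequence violating (LSG) gives to a ball to grow exponentially with the radius. A covering argument shows that this mass grows at most polynomially.
\end{enumerate}

The extension from $|x|=r$ to $|x|\geq r$ is not new. It is the argument of \cite[Lemma 3.4]{BI17}, which builds on the idea from \cite[Section 3]{LV14} of passing to functions of modulus one and multiplying them (see also \cite{CG11}). In our formulation it takes a few lines, and we include them. The idea of cutting off a weakly null almost invariant sequence comes from \cite[Lemma 4.1]{BI17}, where it is traced to Margulis \cite{Ma82}, and (3) is a variant of the classical proof that subexponential growth implies amenability.

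Although we do not use it, the other main result of \cite{BI17} follows quickly from our estimates. We obtain it with one finite set that serves for all compact subsets of $G$.

\begin{main}[{cf.\ \cite[Theorem B]{BI17}}]\label{B}
For $\Gamma<G$ as in Theorem \ref{A}, there are a finite set $F\subset\Gamma$ and $c>0$ such that
\[
\|g\cdot\varphi-\varphi\|_2\leq c\,(1+|g(0)|)\max_{h\in F}\|h\cdot\varphi-\varphi\|_2,\quad\text{for all }g\in G,\ \varphi\in L^2(G).
\]
\end{main}

Remark \ref{motion} extends both theorems to other motion groups.

\section{Preliminaries}

\subsection{Notation}
Put $K=\SO(d)$, with its Haar probability measure $\mathrm d\omega$. For $f\in L^2(K)$ we set $E(f)=\int_Kf\dd\omega$, and regard this number also as a constant function. An element $g\in G$ is identified with the pair $(v(g),\theta(g))\in\R^d\times K$ such that $g(z)=v(g)+\theta(g)z$. In the coordinates $(z,\omega)\in\R^d\times K$, the Haar measure of $G$ is $\mathrm dz\dd\omega$, and $g=(v,\theta)$ acts on functions by
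\[
(g\cdot\varphi)(z,\omega)=\varphi(\theta^{-1}(z-v),\theta^{-1}\omega).
\]

\subsection{The Fourier decomposition}
We recall the decomposition of $L^2(G)$ used in \cite[Section 2.2]{BI17}. Given $x\in\R^d$ and $g\in G$, let $\pi_x(g)$ be the unitary operator on $L^2(K)$ defined by
\[
\pi_x(g)f(\omega)=e^{i\langle\omega x,v(g)\rangle}f(\theta(g)^{-1}\omega).
\]
Thus $\pi_0(g)$ is the left translation by $\theta(g)$. As $|e^{it}-1|\leq|t|$, we have
\begin{equation}\label{close}
\|\pi_x(g)f-\pi_0(g)f\|_2\leq|x|\,|v(g)|\,\|f\|_2.
\end{equation}
For a compactly supported $\varphi\in L^2(G)$ and $x\in\R^d$, define $\widehat\varphi(x)\in L^2(K)$ by
\[
\widehat\varphi(x)(\omega)=(2\pi)^{-d/2}\int_{\R^d}\varphi(z,\omega)e^{i\langle\omega x,z\rangle}\dd z.
\]
Plancherel's theorem, applied for each fixed $\omega$, and the substitution $z=v(g)+\theta(g)z'$ give respectively
\begin{equation}\label{fourier}
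\|\varphi\|_2^2=\int_{\R^d}\|\widehat\varphi(x)\|_2^2\dd x
\qquad\text{and}\qquad
\widehat{g\cdot\varphi}(x)=\pi_x(g)\widehat\varphi(x).
\end{equation}

\section{Main technical result}

Given a finite set $F\subset\Gamma$, we measure the failure of invariance of $f\in L^2(K)$ at frequency $x$ by the seminorm
\[
D_x(f)=\max_{g\in F}\|\pi_x(g)f-f\|_2.
\]
Note that $D_x(f)\leq2\|f\|_2$.

\begin{theorem}\label{tech}
For $\Gamma<G$ as in Theorem \ref{A}, there are a finite set $F\subset\Gamma$ and constants $r,C>0$ such that every $f\in L^2(K)$ satisfies
\begin{enumerate}
\item $\|f\|_2\leq CD_x(f)+2|E(f)|$, whenever $|x|\leq r$;
\item $\|f\|_2\leq CD_x(f)$, whenever $|x|\geq r$.
\end{enumerate}
\end{theorem}

{\it Proof.} By assumption, there are a finite set $S\subset\Gamma$ and $\kappa\geq1$ with
\begin{equation}\label{gap}
\|f-E(f)\|_2\leq\kappa\max_{g\in S}\|\pi_0(g)f-f\|_2,\quad\text{for all }f\in L^2(K).
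\end{equation}
Put $L=\max_{g\in S}|v(g)|$. For unit vectors $a,b\in\R^d$, let $\delta\in(0,1]$ be the $L^2(K)$-norm of $\omega\mapsto e^{i\langle\omega a,b\rangle}-1$. It does not depend on $a$ and $b$, since $K$ is transitive on the unit sphere. As $\Gamma$ is dense, it contains an element $\gamma$ with $|v(\gamma)|>6\kappa L/\delta$. We take
\[
F=S\cup\{\gamma\},\qquad r=1/|v(\gamma)|,\qquad C=80\kappa^2/\delta.
\]
By \eqref{close} and \eqref{gap}, for all $x$ and $f$ we have
\begin{equation}\label{near}
\|f-E(f)\|_2\leq\kappa D_x(f)+\kappa L|x|\,\|f\|_2.
\end{equation}
Since $\kappa Lr\leq\delta/6<1/2$, for $|x|\leq r$ this gives $\|f\|_2\leq2\kappa D_x(f)+2|E(f)|$, which proves (1).

\medskip
{\bf Claim.} If $|y|=r$, then $\delta\|f\|_2\leq8\kappa D_y(f)$, for all $f\in L^2(K)$.

\medskip
{\it Proof of the claim.} As $|y|\,|v(\gamma)|=1$, we have $D_y(1)\geq\|\pi_y(\gamma)1-1\|_2=\delta$. Hence $\delta|E(f)|\leq D_y(E(f))\leq D_y(f)+2\|f-E(f)\|_2$. Using $\delta\leq 1$ and then \eqref{near}, we obtain
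\[
\delta\|f\|_2\leq D_y(f)+3\|f-E(f)\|_2\leq4\kappa D_y(f)+\frac{\delta}{2}\|f\|_2,
\]
as required.\hfill$\square$

\medskip
To prove (2), write $f=u|f|$ with $|u|\equiv1$, and put $m=E(|f|)$. For any $x\in\R^d$ we have the pointwise inequality $\big|\pi_0(g)|f|-|f|\big|\leq|\pi_x(g)f-f|$. So \eqref{gap}, applied to $|f|$, yields
\[
\|f-mu\|_2=\big\||f|-m\big\|_2\leq\kappa D_x(f).
\]
Consequently $\|f\|_2\leq m+\kappa D_x(f)$ and $mD_x(u)\leq D_x(f)+2\|f-mu\|_2\leq3\kappa D_x(f)$. As $D_x(u)\leq2$, we get
\begin{equation}\label{phase}
D_x(u)\,\|f\|_2\leq5\kappa D_x(f),\quad\text{for all }x\in\R^d.
\end{equation}

Now let $|x|\geq r$, and choose $h\in K$ such that $y=hx-x$ has norm $r$. Define $w(\omega)=u(\omega h)\overline{u(\omega)}$. For every $g\in G$,
\[
\pi_y(g)w(\omega)=(\pi_x(g)u)(\omega h)\;\overline{(\pi_x(g)u)(\omega)}.
\]
Since all these functions have modulus one and $\mathrm d\omega$ is right invariant, it follows that $D_y(w)\leq2D_x(u)$. The claim, applied to $w$, then gives $D_x(u)\geq\delta/(16\kappa)$. Together with \eqref{phase}, this proves (2).\hfill$\blacksquare$

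\section{Proofs of the main results}

We keep $F$, $r$ and $C$ as in the proof of Theorem \ref{tech}.

\subsection{Proof of Theorem \ref{A}}
The map $v:G\to\R^d$ is equivariant and sends the Haar measure to the Lebesgue measure. Composing functions with $v$, we see that (LSG) for the set $B\times K\subset G$ implies (LSG) for $B\subset\R^d$. So it is enough to treat the action on $G$.

Let $\varphi\in L^2(G)$ have compact support. Apply Theorem \ref{tech} to $\widehat\varphi(x)$, square, and integrate over $x$. By \eqref{fourier}, the result is
\begin{equation}\label{global}
\|\varphi\|_2^2\leq2C^2\sum_{g\in F}\|g\cdot\varphi-\varphi\|_2^2+8\int_{|x|\leq r}|E(\widehat\varphi(x))|^2\dd x.
\end{equation}

Suppose that local spectral gap fails for a bounded measurable set $B\subset G$ with non-empty interior. Since $\Gamma$ is countable, there are $\xi_n\in L^2(G)$ with
\[
\|\xi_n\|_{2,B}=1,\qquad\int_B\xi_n=0,\qquad\|g\cdot\xi_n-\xi_n\|_{2,B}\to0\ \text{ for all }g\in\Gamma.
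\]
For $g,h\in\Gamma$, it follows that
\begin{equation}\label{translates}
\begin{aligned}
\|\xi_n\|_{2,hB}&=\|h^{-1}\cdot\xi_n\|_{2,B}\to1,\\
\|g\cdot\xi_n-\xi_n\|_{2,hB}&=\|h^{-1}g\cdot\xi_n-h^{-1}\cdot\xi_n\|_{2,B}\to0.
\end{aligned}
\end{equation}
For $R\geq1$, put
\[
B_R=\{(z,\omega)\in G:|z|\leq R\}\qquad\text{and}\qquad V(R)=\limsup_{n\to\infty}\|\xi_n\|_{2,B_R}^2.
\]
Observe that $gB_R=\{(z,\omega):|z-v(g)|\leq R\}$. By density of $\Gamma$, the set $B_R$ is covered by $O(R^d)$ translates of $B_1$ under $\Gamma$, and the compact set $B_1$ is covered by finitely many translates of $B$ under $\Gamma$. Therefore \eqref{translates} gives
\begin{equation}\label{poly}
V(R)=O(R^d),
\end{equation}
and also $\|g\cdot\xi_n-\xi_n\|_{2,A}\to0$ for every $g\in\Gamma$ and every compact set $A\subset G$.

We may assume, having passed to a subsequence at the outset, that $\xi_n$ converges weakly in each $L^2(B_R)$ to some $\xi\in L^2_{\mathrm{loc}}(G)$. Then $\xi$ is $\Gamma$-invariant. Since $\Gamma$ is dense and translation is continuous in $L^2_{\mathrm{loc}}(G)$, the function $\xi$ is constant. As $\int_B\xi=0$, we have $\xi=0$.

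Let $\ell=\max_{g\in F}|v(g)|>0$. Fix $R\geq1$, and consider \eqref{global} for $\varphi_n=1_A\xi_n$, where $A=B_{R+\ell}$. For each $x$, the number $E(\widehat{\varphi_n}(x))$ is the integral over $A$ of $\xi_n$ against a fixed function of modulus $(2\pi)^{-d/2}$. So it tends to $0$, and it is bounded uniformly in $n$ and $x$. By dominated convergence, the last term of \eqref{global} tends to $0$. Next, for $g\in F$ we have
\[
g\cdot\varphi_n-\varphi_n=1_{gA}\,(g\cdot\xi_n-\xi_n)+(1_{gA}-1_A)\,\xi_n.
\]
The first summand tends to $0$ in $L^2(G)$, and $gA\,\triangle\,A\subset B_{R+2\ell}\setminus B_R$. Thus, with $M=2C^2|F|$, inequality \eqref{global} yields
\[
\|\xi_n\|_{2,B_R}^2\leq\|\varphi_n\|_2^2\leq M\big(\|\xi_n\|_{2,B_{R+2\ell}}^2-\|\xi_n\|_{2,B_R}^2\big)+o(1).
\]
Rearranging and letting $n\to\infty$, we conclude that
\[
V(R+2\ell)\geq(1+1/M)\,V(R),\quad\text{for all }R\geq1.
\]
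Since $V(R)\geq1$ once $B_R\supset B$, the function $V$ grows exponentially. This contradicts \eqref{poly}.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{B}}
Let $g\in G$ and $f\in L^2(K)$, and write $f=u|f|$ with $|u|\equiv1$. Suppose first that $0<|x|<r$, and put $n=\lceil r/|x|\rceil\leq2r/|x|$. As $\pi_{nx}(h)(u^n)=(\pi_x(h)u)^n$ for every $h\in G$, Theorem \ref{tech}(2) gives
\[
1\leq CD_{nx}(u^n)\leq CnD_x(u).
\]
By \eqref{phase}, we get $|x|\,\|f\|_2\leq10\kappa rC\,D_x(f)$. On the other hand, \eqref{close} and \eqref{near} imply
\begin{align*}
\|\pi_x(g)f-f\|_2&\leq|v(g)|\,|x|\,\|f\|_2+2\|f-E(f)\|_2\\
&\leq(|v(g)|+2\kappa L)\,|x|\,\|f\|_2+2\kappa D_x(f).
\end{align*}
If $|x|\geq r$, then simply $\|\pi_x(g)f-f\|_2\leq2\|f\|_2\leq2CD_x(f)$. Hence there is $c_0>0$, independent of $g$, $f$ and $x\neq0$, such that
\[
\|\pi_x(g)f-f\|_2\leq c_0(1+|v(g)|)D_x(f).
\]
Take $f=\widehat\varphi(x)$, square, and integrate over $x$. By \eqref{fourier}, this proves the theorem with $c=c_0|F|^{1/2}$ for compactly supported $\varphi$, and hence for all $\varphi\in L^2(G)$ by density.\hfill$\blacksquare$

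\begin{remark}\label{motion}
Let $K<\SO(d)$ be any closed connected subgroup fixing no non-zero vector. Theorems \ref{A} and \ref{B} remain true for countable dense subgroups $\Gamma<G=\R^d\rtimes K$ such that $\theta(\Gamma)\actson K$ has spectral gap. Indeed, the equality $K=\SO(d)$ was used only twice, both times in the proof of Theorem \ref{tech}.

The first use was to arrange that $\kappa Lr\leq\delta/6$ and that $D_y(1)\geq\delta$ for $|y|=r$. In general, put $\delta=1/(4\sqrt d)$ and fix $r>0$ with $\kappa Lr\leq\delta/6$. Let $e_1,\dots,e_d$ be an orthonormal basis of $\R^d$, and take $F=S\cup\{\gamma_1,\dots,\gamma_d\}$, where $\gamma_j\in\Gamma$ satisfies $|rv(\gamma_j)-e_j|\leq\delta$. If $|y|=r$, the squares of the functions $\omega\mapsto\langle\omega y/r,e_j\rangle$ add up to $1$, so one of these functions has $L^2$-norm at least $4\delta$. Since $|e^{it}-1|\geq|t|/2$ for $|t|\leq1$, the corresponding $\gamma_j$ satisfies $\|\pi_y(\gamma_j)1-1\|_2\geq2\delta-\delta=\delta$.

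The second use was to find $h\in K$ with $|hx-x|=r$ when $|x|\geq r$. In general, the vector $\int_K\omega x\dd\omega$ is fixed by $K$, hence zero. So some $\omega\in K$ satisfies $\langle\omega x,x\rangle\leq0$, and therefore $|\omega x-x|\geq|x|\geq r$. As $K$ is connected, the intermediate value theorem provides $h$.
\end{remark}

\end{document}
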